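\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SC}{\mathrm{SC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\tv}{\mathrm{tv}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\title{Parity decision trees from non-deterministic communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Zhang and Shi proved that the parity decision tree complexity $D_\oplus(f)$ of a Boolean function is at most the product of its $0$- and $1$-parity certificate complexities. We prove that, up to a constant factor, this remains true for a weaker kind of certificate, in which the sumset of an arbitrary dense set takes the place of a subspace. It follows that $D_\oplus(f)=O(N^0(F)N^1(F))$, where $N^0(F)$ and $N^1(F)$ are the two non-deterministic communication complexities of $F(x,y)=f(x+y)$. The previous bound was the sixth power of this product. Both of our inequalities are optimal up to the constant.
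\end{abstract}

\section{Introduction and summary of results}\label{sec:intro}

In several concrete models of computation, a function with short proofs for both of its values also has an efficient deterministic algorithm. This paper asks which proofs suffice to build a parity decision tree. We recall what is known and then state our results.

We let $f:\{0,1\}^n\to\{0,1\}$ be a non-constant total function, identify $\{0,1\}^n$ with $\mathbb{F}_2^n$, and take logarithms to base $2$. A \emph{parity decision tree}~\cite{KM} finds $f(x)$ by adaptively querying linear forms in $x$. The least possible worst-case number of queries is $D_\oplus(f)$. A \emph{parity certificate} on an input $z$ is a coset through $z$ on which $f$ is constant, and its size is its co-dimension. Write $C_\oplus(f,z)$ for the smallest size, and $C^b_\oplus(f)$ for the maximum of $C_\oplus(f,z)$ over $z\in f^{-1}(b)$. Extending a classical bound for ordinary decision trees (see~\cite{BBCMW}), Zhang and Shi~\cite{ZS} proved
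\begin{equation}\label{eq:zs}
D_\oplus(f)\le C^0_\oplus(f)\,C^1_\oplus(f).
\end{equation}

There is a parallel statement for the \emph{XOR function} $F(x,y)=f(x+y)$. Let $\DC(F)$ be its deterministic communication complexity. Let $N^b(F)$ be the logarithm of the least number of rectangles whose union is $F^{-1}(b)$. Up to an additive constant, $N^1(F)$ and $N^0(F)$ are the non-deterministic communication complexities of $F$ and $1-F$. The theorem of Aho, Ullman and Yannakakis~\cite{AUY} gives
\begin{equation}\label{eq:auy}
\DC(F)=O\bigl(N^0(F)\,N^1(F)\bigr).
\end{equation}
One has $\DC(F)\le 2D_\oplus(f)$ and $N^b(F)=O(C^b_\oplus(f)\log n)$~\cite{ZS}. So (\ref{eq:zs}) produces a more structured algorithm than (\ref{eq:auy}), but it starts from more structured proofs.

Can the conclusion of (\ref{eq:zs}) be drawn from the hypothesis of (\ref{eq:auy})? Zhang and Shi conjectured that $N^1(F)=\Omega(C^1_\oplus(f))$, which would give a positive answer. The closest result we know is due to Hatami, Hosseini and Lovett~\cite{HHL}. Using Sanders' work on sumsets~\cite{Sanders}, they proved $D_\oplus(f)=O(\DC(F)^6)$, and hence $D_\oplus(f)=O((N^0(F)N^1(F))^6)$. Sanders' bounds were recently improved in~\cite{Fei,HKL}. However, an inequality $D_\oplus(f)=O(\DC(F)^c)$ combined with (\ref{eq:auy}) only ever gives the $c$-th power of the product.

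We answer the question by weakening the notion of a certificate. A \emph{sumset certificate} on $z$ is any non-empty set $P$ such that $f$ is constant on $z+P+P$, and its size is $n-\log|P|$. The resulting complexities $\SC^0(f)$ and $\SC^1(f)$ (Definition~\ref{def:sc}) satisfy
\begin{equation}\label{eq:compare}
\SC^b(f)\le\min\{C^b_\oplus(f),\,N^b(F)\}.
\end{equation}
Our main result strengthens (\ref{eq:zs}).

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that $D_\oplus(f)\le K\,\SC^0(f)\,\SC^1(f)$ for every $f$.
\end{theorem}

Our value of $K$ is very large. If the certificates on one side are cosets, the constant is $1$ (Proposition~\ref{prop:mixed}). By (\ref{eq:compare}), Theorem~\ref{thm:main} shows that the bound (\ref{eq:auy}) is always attained by a parity decision tree.

\begin{theorem}\label{thm:comm}
For every XOR function $F(x,y)=f(x+y)$, we have $D_\oplus(f)=O(N^0(F)\,N^1(F))$.
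\end{theorem}

Since $N^b(F)\le \DC(F)+1$, the exponent $6$ of~\cite{HHL} drops to $2$ as a special case. Theorems~\ref{thm:main} and~\ref{thm:comm} are both tight up to the constant (Proposition~\ref{prop:tight}). Neither follows from (\ref{eq:zs}), because sumset certificates can be exponentially smaller than parity certificates (Sections~\ref{sec:gap} and~\ref{sec:comm}).

The algorithm behind (\ref{eq:zs}) repeatedly queries a $1$-certificate, and each such round shortens every $0$-certificate. A sumset certificate cannot be queried. Our algorithm instead adds it to a probabilistic record, which is only a bookkeeping device. Queries are made when the record has accumulated much information about some space of parities, and they are paid for by that information. The record therefore stays \emph{spread}. We show that a spread record cannot make a new certificate redundant, so that every round makes constant progress on every $0$-input.

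The one deep external result we use is the entropic polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao~\cite{GGMT}. Several other ideas are borrowed as well. Lemma~\ref{lm:endgame} is the ``endgame'' of~\cite{GGMT}, and the two operations it involves are also Ar\i kan's polarization steps~\cite{Arikan}. Cohen and Zakharov~\cite{CZ} used these tools to go beyond the small-doubling regime. Lemma~\ref{lm:tv} is an information-theoretic relative of the resampling argument of Croot and Sisask~\cite{CS} (see also~\cite{Fei}). Restoring spreadness by restriction is familiar from lifting theorems~\cite{GPW} and from the work of Kelley and Meka~\cite{KelleyMeka}.

\section{Sumset certificate complexity}\label{sec:sc}

\begin{definition}\label{def:sc}
A non-empty set $P\subseteq\{0,1\}^n$ is a \emph{sumset certificate} of $f$ on $z$ if $f(z+p+p')=f(z)$ for all $p,p'\in P$. Its \emph{size} is $n-\log|P|$. We write $\SC(f,z)$ for the smallest size of such a set, and $\SC^b(f)=\max_{z\in f^{-1}(b)}\SC(f,z)$.
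\end{definition}

A subspace $U$ is a sumset certificate on $z$ exactly when $z+U$ is a parity certificate. Hence $\SC^b(f)\le C^b_\oplus(f)$. The other half of (\ref{eq:compare}) is proved in Section~\ref{sec:comm}.

Translates and non-empty subsets of a sumset certificate on $z$ are again sumset certificates on $z$. By averaging over translates, every subspace $V$ contains a sumset certificate on $z$ with at least $2^{-\SC(f,z)}|V|$ elements. Certificates for opposite values interact as follows.

\begin{lemma}\label{lm:conflict}
Let $V$ be a subspace, and suppose that $z+w\in V$ and $f(z)\ne f(w)$. If $P,X\subseteq V$ are sumset certificates on $z$ and $w$ respectively, then $|P+X|\le|V|/2$.
\end{lemma}

\begin{proof}
The sets $P+X$ and $P+X+z+w$ both lie in $V$, so it is enough to show that they are disjoint. Suppose $p+q=p'+q'+z+w$ with $p,p'\in P$ and $q,q'\in X$. Then $z+p+p'=w+q+q'$, which forces $f(z)=f(w)$.
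\end{proof}

This lemma already improves (\ref{eq:zs}) on one side, by the same algorithm as in~\cite{ZS}.

\begin{proposition}\label{prop:mixed}
For every $f$, $D_\oplus(f)\le\SC^0(f)\,C^1_\oplus(f)$.
\end{proposition}

\begin{proof}
Let $L$ be the set of inputs consistent with the answers so far. It is a coset of a subspace $V$. While $f$ is not constant on $L$, choose $w\in L$ with $f(w)=1$ and a smallest parity certificate $w+U_0$. Put $U=U_0\cap V$, and use at most $C^1_\oplus(f)$ queries to find the coset of $U$ containing the input.

Let $z\in L$ be a $0$-input with a sumset certificate $P\subseteq V$. By Lemma~\ref{lm:conflict}, $P$ meets at most half of the cosets of $U$ in $V$. So $z$ has a certificate inside $U$ whose density in $U$ is at least twice the density of $P$ in $V$. Take $z$ to be a $0$-input that is still in $L$ when the last round starts. Its density is initially at least $2^{-\SC^0(f)}$, doubles in each round, and never exceeds $1$. Thus there are at most $\SC^0(f)$ rounds.
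\end{proof}

\section{Entropy contraction}\label{sec:entropy}

In this section $V$ is a finite vector space over $\mathbb{F}_2$, and all random variables take finitely many values. We write $H$ for Shannon entropy and $I$ for mutual information.

\begin{definition}
A \emph{source} on $V$ is a pair $\bA=(A,\sigma_A)$ of jointly distributed random variables with $A\in V$. We call $\sigma_A$ the \emph{label}. The \emph{deficiency} of $\bA$ is
\[\Delta(\bA)=\dim V-H(A\mid\sigma_A).\]
We write $\tv(\bA)$ for the average over $\sigma_A$ of the total variation distance between the conditional law of $A$ and the uniform law on $V$.
\end{definition}

Pinsker's inequality gives $\tv(\bA)\le\sqrt{\Delta(\bA)/2}$. Different occurrences of sources in one expression always denote independent copies, and we do not distinguish labels that determine each other. Define
\[
\bA+\bB=(A+B,\ (\sigma_A,\sigma_B)),\qquad
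\bA\vee\bB=(A,\ (\sigma_A,\sigma_B,A+B)).
\]
We write $m\bA$ for the sum of $m$ independent copies of $\bA$. For a subspace $U\subseteq V$, fix a linear projection $\varrho$ of $V$ onto $U$. The \emph{quotient} and the \emph{restriction} of $\bA$ are the sources
\[
\bA/U=(A+U,\ \sigma_A)\ \text{ on }V/U,\qquad
\bA|_U=(\varrho A,\ (\sigma_A,A+U))\ \text{ on }U.
\]
Once the coset $A+U$ is given, $\varrho A$ is a fixed translate of $A$. The chain rule yields
\begin{align}
\Delta(\bA\vee\bB)&=\Delta(\bA)+\Delta(\bB)-\Delta(\bA+\bB),\label{eq:join}\\
\Delta(\bA)&=\Delta(\bA/U)+\Delta(\bA|_U).\label{eq:split}
\end{align}

It helps to view a source as a noisy channel. Let $\xi$ be uniform on $V$ and independent of all sources, and put $Y_A=(\xi+A,\sigma_A)$. Then
\[I(\xi;Y_A)=\Delta(\bA),\qquad I(Y_A;Y_B)=\Delta(\bA+\bB),\]
and observing $\xi$ through $\bA\vee\bB$ is the same as observing the pair $(Y_A,Y_B)$.

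Write $\bA\succeq\bB$ if there is a randomized map that, for every $v\in V$, turns $(v+A,\sigma_A)$ into a variable distributed as $(v+B,\sigma_B)$. We have $\bA\vee\bB\succeq\bA\succeq\bA+\bB$. Both operations are monotone in each argument: for $\vee$, apply the map to one of the two observations, and for $+$, apply it with $v+B$ in place of $v$. By data processing, $\Delta$ is monotone too.

Given a source $\bM$, define
\[
\kappa(\bA,\bB)=I(Y_A;Y_B\mid Y_M),\qquad \psi(\bA)=I(\xi;Y_A\mid Y_M).
\]
By data processing, $\kappa$ is monotone in $\bA$ and in $\bB$. The observations are independent given $\xi$, so the chain rule gives
\begin{align}
\psi(\bA)&=\Delta(\bA)-\Delta(\bA+\bM),\label{eq:psi}\\
\psi(\bA\vee\bB)&=\psi(\bA)+\psi(\bB)-\kappa(\bA,\bB),\label{eq:psijoin}\\
\Delta(\bA+(\bM\vee\bB))&=\Delta(\bA+\bM)+\kappa(\bA,\bB).\label{eq:gain}
\end{align}
The vector $\xi+M$ is independent of the three sources, and the sources are independent of each other. Therefore
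\begin{equation}\label{eq:kappa}
\kappa(\bA,\bB)=I(M+A;\,M+B\mid\sigma_A,\sigma_B,\sigma_M).
\end{equation}

\begin{definition}
A source $\bM$ on $V$ is \emph{$\lambda$-spread} if $\Delta(\bM/U)\le\lambda\dim(V/U)$ for every subspace $U\subseteq V$.
\end{definition}

Every quotient of a $\lambda$-spread source is $\lambda$-spread. The tool we need is that adding a spread source destroys a constant fraction of any deficiency.

\begin{proposition}\label{prop:contract}
There is an absolute constant $\epsilon\in(0,1)$ such that, if $\bM$ is a $\frac12$-spread source on $V$, then
\[\Delta(\bZ+\bM)\le(1-\epsilon)\Delta(\bZ)\]
for every source $\bZ$ on $V$.
\end{proposition}

For $V$-valued variables $Z_1,Z_2$, the entropic Ruzsa distance is
\[d[Z_1;Z_2]=H(Z_1+Z_2)-\tfrac12H(Z_1)-\tfrac12H(Z_2),\]
computed with independent copies. We use the following case of \cite[Theorem~1.8]{GGMT}.

\begin{theorem}[Gowers, Green, Manners and Tao]\label{thm:pfr}
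For every $V$-valued random variable $Z$ there is a subspace $U\subseteq V$ such that the uniform variable $Z_U$ on $U$ satisfies $d[Z;Z_U]\le6\,d[Z;Z]$.
\end{theorem}

For a source $\bZ$, let $e(\bZ)$ be the average over $s\sim\sigma_Z$ of $d[Z_s;Z_s]$, where $Z_s$ is $Z$ conditioned on $\sigma_Z=s$. Proposition~\ref{prop:contract} rests on two lemmas about this quantity.

\begin{lemma}\label{lm:pfr}
If $\bM$ is $\frac12$-spread, then $\kappa(\bA,\bB)\ge\frac12\Delta(\bA+\bB)-6\,e(\bA+\bB)$.
\end{lemma}

\begin{proof}
By (\ref{eq:kappa}), all three terms are averages over $(\sigma_A,\sigma_B)$. So we may assume that these two labels are constant. Let $Z=A+B$, take $U$ from Theorem~\ref{thm:pfr}, and let $\pi:V\to V/U$ be the quotient map. Since $H(Z+Z_U)=H(\pi Z)+\dim U$, we have
\[d[Z;Z_U]=H(\pi Z)+\tfrac12(\dim U-H(Z)).\]
The variables $\pi(M+A)$ and $\pi(M+B)$ differ by $\pi Z$, and $A$ is independent of $\bM$. Hence
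\begin{align*}
\kappa(\bA,\bB)&\ge I(\pi(M+A);\,\pi(M+B)\mid\sigma_M)\\
&\ge H(\pi(M+A)\mid\sigma_M)-H(\pi Z)\\
&\ge H(\pi M\mid\sigma_M)-H(\pi Z)\\
&\ge\tfrac12(\dim V-\dim U)-H(\pi Z)
\ =\ \tfrac12(\dim V-H(Z))-d[Z;Z_U].
\end{align*}
The last inequality uses spreadness. Now apply $d[Z;Z_U]\le6\,d[Z;Z]$.
\end{proof}

Write $\bA^+=\bA\vee\bA$ and $\bA^-=\bA+\bA$. Strings of signs are applied from left to right, so that $\bA^{+-}=(\bA^+)^-$.

\begin{lemma}\label{lm:endgame}
For every source $\bA$, we have $e(\bA^{+-})\le3\,\bigl(\Delta(\bA^{+-})-\Delta(\bA^{-+})\bigr)$.
\end{lemma}

\begin{proof}
We first recall Tao's entropic Balog--Szemer\'edi--Gowers inequality~\cite{Tao}, in the form used in~\cite{GGMT}. If $T_1,T_2$ are jointly distributed in $V$ and $T_3=T_1+T_2$, then the source $(T_1,T_3)$ satisfies
\begin{equation}\label{eq:bsg}
e\bigl((T_1,T_3)\bigr)\le3I(T_1;T_2)+2H(T_3)-H(T_1)-H(T_2).
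\end{equation}
To see this, let $(T_1',T_2')$ be a conditionally independent copy of $(T_1,T_2)$ given $T_3$, and put $R=T_1+T_2'=T_1'+T_2$. The left side of (\ref{eq:bsg}) equals $H(R\mid T_3)-H(T_1\mid T_3)$. Each of $H(R,T_1)$ and $H(R,T_2)$ is at most $H(T_1)+H(T_2)$, while $H(R,T_1,T_2)=2H(T_1,T_2)-H(T_3)$. By submodularity,
\[H(R)\le H(R,T_1)+H(R,T_2)-H(R,T_1,T_2)\le2I(T_1;T_2)+H(T_3).\]
Subtracting $H(T_1\mid T_3)=H(T_1,T_2)-H(T_3)$ gives (\ref{eq:bsg}).

Now take independent copies $(A_i,\sigma_i)$ of $\bA$ for $1\le i\le4$, and put
\begin{gather*}
T_1=A_1+A_2,\qquad T_2=A_2+A_3,\qquad T_3=A_1+A_3,\\
\Sigma=(\sigma_1,\sigma_2,\sigma_3,\sigma_4,\ A_1+A_2+A_3+A_4).
\end{gather*}
Then $\bA^{-+}=(T_1,\Sigma)$ and $\bA^{+-}=(T_1,(\Sigma,T_3))$. Therefore
\[\Delta(\bA^{+-})-\Delta(\bA^{-+})=I(T_1;T_3\mid\Sigma).\]
Permuting the indices $1,2,3$ realizes every permutation of $T_1,T_2,T_3$, and only reorders the entries of $\Sigma$. So the three entropies $H(T_i\mid\Sigma)$ are equal, and $I(T_1;T_2\mid\Sigma)=I(T_1;T_3\mid\Sigma)$. Apply (\ref{eq:bsg}) conditionally on each value of $\Sigma$, and average.
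\end{proof}

\begin{proofof}{Proposition~\ref{prop:contract}}
Put $a(\bA)=\Delta(\bA^-)$ and $k(\bA)=\kappa(\bA,\bA)$. Both are non-negative and monotone under $\succeq$. By (\ref{eq:join}) and (\ref{eq:psijoin}),
\begin{equation}\label{eq:double}
\Delta(\bA^+)=2\Delta(\bA)-a(\bA),\qquad\psi(\bA^+)=2\psi(\bA)-k(\bA).
\end{equation}
In particular $\Delta(\bA^{-+})=2a(\bA)-a(\bA^-)$, while $\Delta(\bA^{+-})=a(\bA^+)$. Apply Lemma~\ref{lm:pfr} to two copies of $\bA^+$, and then Lemma~\ref{lm:endgame}. This gives
\[k(\bA^+)\ge\tfrac12a(\bA^+)-18\bigl(a(\bA^+)+a(\bA^-)-2a(\bA)\bigr).\]
Let $\delta=1/36$. Since $a(\bA^+)\ge a(\bA)$, every source $\bA$ satisfies
\begin{equation}\label{eq:growth}
a(\bA^+)+a(\bA^-)\ge(2+\delta)\,a(\bA)-2\delta\,k(\bA^+).
\end{equation}

Our next aim is to remove the term $a(\bA^-)$. Fix a positive integer $T$ with $(1+\delta/2)^{-T}\le\delta/2$. Let $\bA^{(t)}$ be the result of applying the operation $\bB\mapsto\bB^+$ to $\bA$ a total of $t$ times, and put $\bar k=k(\bA^{(T)})$. Because $\bB^-\preceq\bB\preceq\bB^+$ and $\vee$ is monotone, we have $(\bA^-)^s\preceq\bA^{(T)}$ for every string $s$ of at most $T$ signs.

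Let $\bar a_t$ be the average of $a((\bA^-)^s)$ over $s\in\{+,-\}^t$. Averaging (\ref{eq:growth}) over the sources $(\bA^-)^s$ gives
\[\bar a_{t+1}-2\bar k\ge(1+\delta/2)(\bar a_t-2\bar k)\qquad(0\le t<T).\]
We have $a(\bB)\le\Delta(\bB)$, and $\Delta(\bB^+)+\Delta(\bB^-)=2\Delta(\bB)$ by (\ref{eq:double}). So $\bar a_T\le\Delta(\bA^-)=a(\bA)$. It follows that
\[a(\bA^-)=\bar a_0\le2\bar k+\tfrac\delta2a(\bA).\]
Substituting this in (\ref{eq:growth}) and using $k(\bA^+)\le\bar k$, we obtain
\begin{equation}\label{eq:plus}
a(\bA^+)\ge(2+\delta/2)\,a(\bA)-3\,k(\bA^{(T)}).
\end{equation}

Finally, put $a_t=a(\bZ^{(t)})$ and $k_t=k(\bZ^{(t)})$. Both $\Delta$ and $\psi$ lie between $0$ and $\dim V$, so (\ref{eq:double}) telescopes to
\[\Delta(\bZ)=\sum_{t\ge0}2^{-t-1}a_t,\qquad\psi(\bZ)=\sum_{t\ge0}2^{-t-1}k_t.\]
By (\ref{eq:plus}), $a_{t+1}\ge(2+\delta/2)a_t-3k_{t+T}$. Multiply by $2^{-t-1}$ and sum over $t\ge0$ to get
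\[2\Delta(\bZ)\ge(2+\delta/2)\Delta(\bZ)-3\cdot2^T\psi(\bZ).\]
By (\ref{eq:psi}), the proposition holds with $\epsilon=\delta/(6\cdot2^T)$.
\end{proofof}

\section{Parity decision trees from sumset certificates}\label{sec:tree}

We now prove Theorem~\ref{thm:main}. Take $\epsilon$ from Proposition~\ref{prop:contract}, and put $\theta=(1-\epsilon)^{-1/2}$ and $\beta=\theta-1$. Then $\sum_{m\ge1}\theta^{-m}=1/\beta$. For sources $\bP$ and $\bM$ on the same space, with $\bM$ being $\frac12$-spread, define the potential
\[\Phi(\bP,\bM)=\Delta(\bP)-\beta\sum_{m\ge1}\theta^m\,\Delta(\bP+m\bM).\]
Proposition~\ref{prop:contract} gives $\Delta(\bP+m\bM)\le\theta^{-2m}\Delta(\bP)$. So the series converges, and
\begin{equation}\label{eq:range}
0\le\Phi(\bP,\bM)\le\Delta(\bP).
\end{equation}
In the application, $\bM$ is the record and $\bP$ is a $0$-certificate. The first lemma says that if $\bA$ and $\bB$ look nearly independent given $\bM$, then adding $\bM$ hardly smooths their sum.

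\begin{lemma}\label{lm:tv}
For all sources $\bA,\bB,\bM$ on $V$,
\[\tv(\bA+\bB)\le\tv(\bA+\bB+\bM)+\sqrt{\kappa(\bA,\bB)/2}.\]
\end{lemma}

\begin{proof}
By (\ref{eq:kappa}) and the concavity of the square root, we may assume that all three labels are constant. Let $\tilde M$ be an independent copy of $M$. By Pinsker's inequality, the laws of $(M+A,M+B)$ and $(M+A,\tilde M+B)$ are within total variation distance $\sqrt{\kappa(\bA,\bB)/2}$. Adding the two coordinates, the same holds for the laws of $A+B$ and $A+B+M+\tilde M$. The latter is at least as close to uniform as the law of $A+B+M$.
\end{proof}

The next lemma describes one round of the algorithm. The subspace $U$ that it produces does not depend on $\bP$, and this is what makes the algorithm deterministic.

\begin{lemma}\label{lm:round}
Let $\bM$ be a $\frac14$-spread source on $V$, and let $\bX$ be any source on $V$. There are a subspace $U\subseteq V$ and a $\frac14$-spread source $\bM^*$ on $U$ such that
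\begin{equation}\label{eq:cost}
\dim(V/U)+4\Delta(\bM^*)\le4\Delta(\bM)+\Delta(\bX),
\end{equation}
and such that every source $\bP$ on $V$ satisfies
\begin{equation}\label{eq:progress}
\Phi(\bP|_U,\bM^*)\le\Phi(\bP,\bM)-\tfrac12\beta^2\,\tv(\bP+\bX)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bM'$ equal $\bM\vee\bX$ with probability $\frac14$ and $\bM$ with probability $\frac34$, the choice being recorded in the label. Then $\bM'\succeq\bM$, and $\Delta(\bM')\le\Delta(\bM)+\frac14\Delta(\bX)$ by (\ref{eq:join}). The source $\bM'$ is $\frac12$-spread, since $\frac34\cdot\frac14+\frac14\le\frac12$.

Let $U$ be a subspace of least dimension with $\Delta(\bM'/U)\ge\frac14\dim(V/U)$. One exists, because $V$ itself qualifies. Put $\bM^*=\bM'|_U$. For a proper subspace $U'$ of $U$, the chain rule and the minimality of $U$ give
\[\Delta(\bM^*/U')=\Delta(\bM'/U')-\Delta(\bM'/U)<\tfrac14\dim(V/U')-\tfrac14\dim(V/U).\]
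So $\bM^*$ is $\frac14$-spread. By (\ref{eq:split}), $\dim(V/U)+4\Delta(\bM^*)\le4\Delta(\bM')$, which proves (\ref{eq:cost}).

We prove (\ref{eq:progress}) in two steps. The first is to show that passing from $\bM$ to $\bM'$ lowers the potential. For $m\ge1$ let $\kappa_m=\kappa(\bP+(m-1)\bM,\ \bX)$, where $\kappa$ is taken with respect to $\bM$. Monotonicity and (\ref{eq:gain}) give
\[\Delta(\bP+m\bM')\ge\Delta(\bP+(m-1)\bM+\bM')=\Delta(\bP+m\bM)+\tfrac14\kappa_m.\]
Consequently
\begin{equation}\label{eq:drop}
\Phi(\bP,\bM')\le\Phi(\bP,\bM)-\frac\beta4\sum_{m\ge1}\theta^m\kappa_m.
\end{equation}
By Lemma~\ref{lm:tv},
\[\tv(\bP+\bX+(m-1)\bM)\le\tv(\bP+\bX+m\bM)+\sqrt{\kappa_m/2}.\]
Also $\tv(\bP+\bX+m\bM)\to0$ as $m\to\infty$, by Proposition~\ref{prop:contract} and Pinsker's inequality. Summing over $m$ and applying Cauchy--Schwarz,
\[\tv(\bP+\bX)^2\le\Bigl(\sum_{m\ge1}\sqrt{\kappa_m/2}\Bigr)^2\le\frac1{2\beta}\sum_{m\ge1}\theta^m\kappa_m.\]
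Together with (\ref{eq:drop}), this yields $\Phi(\bP,\bM')\le\Phi(\bP,\bM)-\frac12\beta^2\tv(\bP+\bX)^2$.

The second step is to show that restricting to $U$ does not raise the potential. The quotient of a sum is the sum of the quotients. The sum of the restrictions has the same vector as the restriction of the sum, and a more informative label. So (\ref{eq:split}) gives
\[\Delta(\bP+m\bM')\le\Delta\bigl(\bP/U+m(\bM'/U)\bigr)+\Delta\bigl(\bP|_U+m\bM^*\bigr).\]
Since $\Delta(\bP)=\Delta(\bP/U)+\Delta(\bP|_U)$, we get
\[\Phi(\bP,\bM')\ge\Phi(\bP/U,\bM'/U)+\Phi(\bP|_U,\bM^*).\]
The source $\bM'/U$ is $\frac12$-spread, so the first term on the right is non-negative by (\ref{eq:range}). This proves (\ref{eq:progress}).
\end{proof}

\begin{proofof}{Theorem~\ref{thm:main}}
The algorithm maintains the set $L$ of inputs consistent with its answers, which is a coset of a subspace $V$, and a $\frac14$-spread source $\bM$ on $V$. Initially $L=V=\{0,1\}^n$ and $\bM$ is uniform with a constant label, so $\Delta(\bM)=0$. If $f$ is constant on $L$, the algorithm outputs that constant. Otherwise it performs the following round.
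\begin{enumerate}
\item Choose $w\in L$ with $f(w)=1$, and a sumset certificate $X\subseteq V$ on $w$ with $|X|\ge2^{-\SC^1(f)}|V|$. Let $\bX$ be uniform on $X$ with a constant label. Thus $\Delta(\bX)\le\SC^1(f)$.
\item Obtain $U$ and $\bM^*$ from Lemma~\ref{lm:round}. Use $\dim(V/U)$ parity queries to find the coset of $U$ in $L$ that contains the input.
\item Replace $L$ by that coset, $V$ by $U$, and $\bM$ by $\bM^*$.
\end{enumerate}
All choices depend only on $f$ and on earlier answers. So this is a deterministic parity decision tree, and its output is correct whenever it stops.

Suppose that on some input the algorithm starts an $R$-th round. At that moment $L$ contains a $0$-input $z$, and $z$ lay in $L$ in all earlier rounds as well. Let $P$ be a smallest sumset certificate on $z$. For the analysis only, start with the source $\bP$ that is uniform on $P$ with a constant label, and replace $\bP$ by $\bP|_U$ after each round. Initially $\Phi(\bP,\bM)\le\SC^0(f)$.

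Consider any of the first $R$ rounds. Given its label, $\bP$ is supported on a subset of $V$ contained in a translate of $P$. That support is a sumset certificate on $z$. Since $z+w\in V$, Lemma~\ref{lm:conflict} shows that each conditional law of $\bP+\bX$ is supported on at most half of $V$. Hence $\tv(\bP+\bX)\ge\frac12$, and by (\ref{eq:progress}) the round lowers $\Phi(\bP,\bM)$ by at least $\beta^2/8$. The potential is never negative, so
\[R\le8\beta^{-2}\,\SC^0(f).\]

Summing (\ref{eq:cost}) over the rounds shows that the first $R$ rounds make at most $R\cdot\SC^1(f)$ queries in total. The theorem follows with $K=8\beta^{-2}$.
\end{proofof}

\section{The gap between sumset and parity certificates}\label{sec:gap}

The following example shows that Theorem~\ref{thm:main} can be much stronger than (\ref{eq:zs}). It combines Razborov's probabilistic polynomials for OR~\cite{Razborov} with the Hamming balls of Ruzsa's niveau set construction (see~\cite{Green}).

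\begin{proposition}\label{prop:gap}
For infinitely many $n$ there is an $f$ on $n$ variables with $\SC^1(f)=O(\log n)$, $C^1_\oplus(f)=\Omega(\sqrt n/\log n)$ and $C^0_\oplus(f)=\Omega(n)$.
\end{proposition}

For these functions $D_\oplus(f)=\Theta(n)$. Theorem~\ref{thm:main} gives $O(n\log n)$, whereas the right side of (\ref{eq:zs}) is $\Omega(n^{3/2}/\log n)$.

\begin{proof}
Let $m$ be large, $d=\lceil\log m\rceil$ and $n=m+m^2$. Choose independent uniform matrices $L_1,\dots,L_{m^2}\in\{0,1\}^{d\times m}$. For a fixed $u\ne0$, the probability that $L_iu=0$ for at least $6m$ indices $i$ is at most $\binom{m^2}{6m}m^{-6m}\le(e/6)^{6m}<2^{-m}$. Fix matrices for which this happens for no $u\ne0$. Let $\phi(u)_i$ be the OR of the entries of $L_iu$. This is a polynomial in $u$ of degree at most $d$, and $\phi(u)$ has Hamming weight greater than $m^2-6m$ whenever $u\ne0$. For $u\in\{0,1\}^m$ and $y\in\{0,1\}^{m^2}$, define
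\[f(u,y)=0\quad\text{if and only if}\quad u\ne0\ \text{ and }\ y=\phi(u).\]

If $y_i\ne\phi(u)_i$, then fixing $L_iu$ and $y_i$ is a parity certificate of size at most $d+1$. The only other $1$-input is $0$. Let $P$ be the set of all $(u,y)$ in which $y$ has weight at most $m^2/2-3m$. Then $P+P$ contains no $0$-input, and $P$ has density $\Omega(1)$ by the central limit theorem. Hence $\SC^1(f)=O(\log n)$.

Now consider a subspace defined by $r<m/d$ linear forms. Evaluated at $(u,\phi(u))$, these forms are polynomials of degree at most $d$ in $m$ variables, and all vanish at $u=0$. By the Chevalley--Warning theorem they have another common root, so the subspace contains a $0$-input. Thus $C_\oplus(f,0)\ge m/d$. Finally, there are fewer than $2^m$ $0$-inputs, so $C^0_\oplus(f)>m^2$.
\end{proof}

\section{Connection with communication complexity}\label{sec:comm}

We now deduce Theorem~\ref{thm:comm}, that $D_\oplus(f)=O(N^0(F)N^1(F))$.

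\begin{proofof}{Theorem~\ref{thm:comm}}
By Theorem~\ref{thm:main}, it suffices to show that $\SC^b(f)\le N^b(F)$. Let $f(z)=b$. All $2^n$ pairs $(x,x+z)$ lie in $F^{-1}(b)$, so one rectangle $Q$ of an optimal cover contains at least $2^{n-N^b(F)}$ of them. Let $P=\{x:(x,x+z)\in Q\}$. For $p,p'\in P$, the rectangle also contains $(p,p'+z)$, and so $f(z+p+p')=b$. Thus $P$ is a sumset certificate on $z$ of size at most $N^b(F)$.
\end{proofof}

Only the constants in our two theorems can be improved.

\begin{proposition}\label{prop:tight}
For all integers $r,s\ge1$ there is an $f$ with $D_\oplus(f)=rs$, $\SC^0(f)\le r$ and $\SC^1(f)\le s$. Its XOR function satisfies $N^0(F)\le2r+\log(2rs)$ and $N^1(F)\le s+\log r$. In particular, $D_\oplus(f)=\Omega(N^0(F)N^1(F))$ when $r=s$.
\end{proposition}

\begin{proof}
Split the input into $r$ blocks $x_1,\dots,x_r$ of $s$ bits, and let $f=1$ when some block equals the all-ones vector $\mathbf 1$. Fixing one bit per block certifies the value $0$, and fixing one block certifies the value $1$. The degree of $f$ over $\mathbb{F}_2$ is $rs$, and a parity decision tree of depth $t$ computes a polynomial of degree at most $t$. So $D_\oplus(f)=rs$.

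The $r2^s$ rectangles $\{x_i=v\}\times\{y_i=v+\mathbf 1\}$ cover $F^{-1}(1)$. For independent uniformly random functions $h_i:\{0,1\}^s\to\{0,1\}$, the rectangle
\[\{x: h_i(x_i)=0\text{ for all }i\}\times\{y: h_i(y_i+\mathbf 1)=1\text{ for all }i\}\]
lies in $F^{-1}(0)$ and contains each point of $F^{-1}(0)$ with probability $4^{-r}$. Since $4^{rs}e^{-2rs}<1$, some $2rs\,4^r$ of these rectangles cover $F^{-1}(0)$.
\end{proof}

Theorem~\ref{thm:comm} cannot be obtained by converting each non-deterministic protocol into parity certificates, as the conjecture recalled in Section~\ref{sec:intro} would have allowed. Consider the function of Section~\ref{sec:gap}. Its $m^22^d$ small parity certificates each account for at most $2^{d+1}$ rectangles. The remaining pairs $(x,x)$ are covered by $O(n)$ rectangles $(P+t)\times(P+t)$ with random $t$. So $N^1(F)=O(\log n)$, although $C^1_\oplus(f)=\Omega(\sqrt n/\log n)$.

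We end with a question that our method leaves open. Is every $f$ constant on some coset of co-dimension $O(\SC^0(f)+\SC^1(f))$? Theorem~\ref{thm:main} gives only the product.

\end{document}
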